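\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\rank}{rank}
\def\dd{\mathrm{d}}

\begin{document}

\title[Recovering Willmore surfaces from conformal Gauss maps]{\bf Recovering Willmore surfaces in spheres from their conformal Gauss maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dorfmeister and Wang determined which harmonic maps from a Riemann surface into $SO^+(1,n+3)/SO^+(1,3)\times SO(n)$ are conformal Gauss maps of Willmore surfaces in $S^{n+2}$. We derive their theorem from an explicit formula. In any frame, the $(1,0)$-derivative of the harmonic map is a list of $2\times2$ matrices $X_1,\dots,X_n$, and the surface is $[\sum X_jX_j^*]$. Its dual, when there is one, is $[\sum X_j^*X_j]$. The verification uses one column of the harmonic map equation and is the same for every rank. Orientation, uniqueness, global extension and the exceptional cases are all covered.
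\end{abstract}

\maketitle

{\bf Keywords:} Willmore surfaces; conformal Gauss map; dual surfaces; spinors.\vspace{2mm}

{\bf MSC(2020): 53A31, 53C43, 58E20}

\section{Introduction}

To rebuild a surface from its Gauss map is an old problem of differential geometry. The Weierstrass formula does this for minimal surfaces. Kenmotsu \cite{Kenmotsu} found a counterpart for prescribed mean curvature, and Hoffman and Osserman \cite{HO} studied the problem in higher codimension.

In conformal geometry the tangent plane is replaced by the oriented mean curvature sphere. A conformal immersion $y:M\to S^{n+2}$ of a Riemann surface thus has a conformal Gauss map $Gr_y$ with values in
\[
\G=SO^+(1,n+3)/SO^+(1,3)\times SO(n).
\]
The critical points of $\int_M(|\vec H|^2-K+1)\,\dd M$, the Willmore surfaces, are the immersions for which $Gr_y$ is harmonic \cite{Blaschke,Bryant,Ejiri,Rigoli}. One therefore wants to know which harmonic maps $f:M\to\G$ arise in this way.

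Dorfmeister and Wang answered this in \cite[Theorems 3.11 and 3.17]{DW}. A nilpotency condition on $\partial f$, called strong conformality, is necessary. It is also sufficient, up to orientation and a list of exceptions. Their proof first gauges the Maurer--Cartan form into a normal form, by means of holomorphic potentials from loop group theory and a cocycle argument. It then goes through the cases, using the duality results of Ejiri \cite{Ejiri} and Ma \cite{Ma}.

The shortest treatment known to us is that of Burstall \cite{Burstall}, who also considers non-harmonic maps. He extends the image of $\partial f$ to a holomorphic bundle by the Koszul--Malgrange theorem. From this bundle he builds a maximal isotropic one, separately in rank one and rank two, proves that it is holomorphic, and intersects it with its conjugate. His result \cite[Corollary 2.4]{Burstall} is the generic part of the theorem. In rank one it assumes that the image bundle is nowhere real, which fails for every non-round Willmore sphere in $S^3$ (Remark \ref{rem-compare}). It does not treat orientations or classify the exceptions.

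Here we prove the whole theorem by writing the surface down. We identify $\C^4$ with the $2\times2$ matrices, so that in any frame $\partial f$ becomes a list of matrices $X_1,\dots,X_n$. The two directions of the problem then read as follows.
\begin{enumerate}
\item {\it From the surface to the harmonic map.} If $f=Gr_y$, then all columns of all the $X_j$ are multiples of one vector $\xi\in\C^2$, and $y=[\xi\xi^*]$. So wherever $\partial f\ne0$,
\begin{equation}\label{eq-formula}
y=[X_1X_1^*+\dots+X_nX_n^*].
\end{equation}
This gives uniqueness.
\item {\it From the harmonic map to the surface.} Up to the orientation of $M$, a harmonic map is strongly conformal exactly when all these columns are proportional. Let $\xi$ be one of them. The corresponding column of the harmonic map equation says that the covariant $\bar z$-derivative of $\xi$ is a multiple of $\xi$. The product rule then shows that $[\xi\xi^*]$ is conformal, and that its oriented conformal Gauss map is $f$ wherever it is immersed. At a zero of $\partial f$ one first divides by a power of $z$.
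\end{enumerate}
This construction does not distinguish ranks and excludes no points. It needs no gauge, loop group, Koszul--Malgrange theorem or duality theorem. Apart from standard background, we quote only the harmonicity criterion above and the analyticity of harmonic maps.

Several ingredients come from earlier work. The matrix model is the classical calculus of two-component spinors \cite{PR}, and the appendix of \cite{DW} uses it to construct the gauge. Lemma \ref{lem-criterion} is an oriented version of Burstall's description of conformal Gauss maps by isotropic planes \cite[Section 1 and Proposition 2.1]{Burstall}. Lemma \ref{lem-divide} is the easy, analytic case of a well-known principle \cite{Chern,ET}, and a holomorphic factor is removed for the same purpose in \cite{DW}. In $S^4$ there is an analogous quaternionic recovery of the surface from its Hopf fields \cite{BFLPP}. Our contribution is formula \eqref{eq-formula} and the proof based on it.

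Section 2 contains the surface theory and the linear algebra. In Section 3 we prove the formula (Theorem \ref{th-formula}) and deduce the theorem of Dorfmeister and Wang (Theorem \ref{th-main} and Proposition \ref{prop-frame}). The division by a power of $z$ is justified in the Appendix.

\section{Conformal surfaces in $S^{n+2}$ and $2\times2$ matrices}

\subsection{Willmore surfaces in the light cone model}

We use the conventions of \cite{BPP,DW}. The sphere $S^{n+2}$ is the set of lightlike lines in the Minkowski space $\R^{n+4}_1$, whose metric $\langle\,,\rangle$ is extended complex bilinearly. The space $\G$ consists of the oriented Lorentzian $4$-dimensional subspaces. Throughout, $M$ is a connected Riemann surface, $z=u+iv$ is a local coordinate, and $\bar M$ is $M$ with the conjugate complex structure.

Write a map $y:M\to S^{n+2}$ locally as $[Y]$, with $Y$ in the forward light cone. It is \emph{conformal} if $\langle Y_z,Y_z\rangle=0$, and it is then immersed exactly where $\dd y\neq0$. The \emph{conformal Gauss map} $Gr_y$ of a conformal immersion is
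\[
V=\Span_\R\{Y,Y_u,Y_v,Y_{z\bar z}\},\quad\hbox{oriented by }(Y,N,Y_u,Y_v).
\]
Here $N\in V$ is the lightlike vector orthogonal to $Y_u,Y_v$ with $\langle Y,N\rangle=-1$. Passing to $\bar M$ reverses the orientation of $Gr_y$.

\begin{theorem}[\cite{Blaschke,Bryant,Ejiri,Rigoli}]\label{th-classical}
A conformal immersion $y$ is Willmore if and only if $Gr_y$ is harmonic.
\end{theorem}

A \emph{Willmore map} is a smooth map that restricts to a conformal Willmore immersion on an open dense set. Let $\kappa$ be the $V^\perp_\C$-component of $Y_{zz}$, and let $D$ be the connection induced on $V^\perp$. A Willmore surface is \emph{S-Willmore} if $\kappa$ and $D_{\bar z}\kappa$ are everywhere linearly dependent. A conformal map $\hat y$ is a \emph{dual surface} of $y$ if it differs from $y$ at all points of an open dense set, and either is a constant line in $V$ or is immersed on an open dense set with the same unoriented conformal Gauss map as $y$.

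\subsection{Isotropic planes}

Let $V\in\G$. Choose an oriented orthonormal basis $(e_0,\hat e_0,e_1,e_2)$ with $e_0$ forward timelike, and identify $V_\C$ with $Mat(2,\C)$ by
\begin{equation}\label{eq-model}
x_0e_0+x_1\hat e_0+x_2e_1+x_3e_2\ \longleftrightarrow\
\begin{pmatrix}x_0-x_1&x_2-ix_3\\ x_2+ix_3&x_0+x_1\end{pmatrix}.
\end{equation}
Then $\langle X,X\rangle=-\det X$, and complex conjugation becomes $X\mapsto X^*$. In terms of matrix units,
\begin{equation}\label{eq-units}
e_0-\hat e_0=2E_{11},\qquad e_1+ie_2=2E_{12},\qquad e_1-ie_2=2E_{21}.
\end{equation}
As usual, a change of basis in $SO^+(1,3)$ acts by $X\mapsto gXg^*$ with $g\in SL(2,\C)$. The complexified Lie algebra acts by $X\mapsto aX+Xb$ with $a,b\in\mathfrak{sl}(2,\C)$.

The null vectors are the matrices $\xi\eta^*$ with $\xi,\eta\in\C^2$. The real lightlike lines are the lines $y=[\xi\xi^*]$ with $\xi\ne0$. Taking determinants in $\xi_1\eta_1^*+\xi_2\eta_2^*=(\xi_1,\xi_2)(\eta_1,\eta_2)^*$ gives
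\begin{equation}\label{eq-product}
2\langle\xi_1\eta_1^*,\xi_2\eta_2^*\rangle=-\det(\xi_1,\xi_2)\,\overline{\det(\eta_1,\eta_2)}.
\end{equation}
For $y=[\xi\xi^*]$ put
\[
W_+(y)=\{\xi\eta^*:\eta\in\C^2\},\qquad W_-(y)=\{\eta\xi^*:\eta\in\C^2\}.
\]
These are conjugate isotropic planes through $y$, independent of the basis. Each is its own orthogonal complement in $V_\C$. The intersection $W_+(y)\cap W_-(y')$ is always a complex line, and it is spanned by $y$ if $y'=y$.

\begin{lemma}\label{lem-algebra}\
\begin{enumerate}
\item Every isotropic subspace of $V_\C$ lies in some $W_+(y)$ or in some $W_-(y)$.
\item For $X_1,\dots,X_n\in V_\C$, not all zero, set
\[
Q_+=\sum_jX_jX_j^*,\qquad Q_-=\sum_jX_j^*X_j.
\]
The $X_j$ lie in a common plane $W_\pm(y)$ if and only if $\det Q_\pm=0$. In that case $y=[Q_\pm]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the subspace contains $\xi\eta^*\neq0$, then by \eqref{eq-product} it lies in $W_+([\xi\xi^*])\cup W_-([\eta\eta^*])$. A vector space covered by two subspaces lies in one of them.

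(2) The image of the Hermitian matrix $Q_+=(X_1,\dots,X_n)(X_1,\dots,X_n)^*$ is spanned by the $2n$ columns of the $X_j$. This proves the claim for $Q_+$. For $Q_-$, replace $X_j$ by $X_j^*$.
\end{proof}

\subsection{Recognizing the conformal Gauss map}

Let $f:M\to\G$ be smooth, viewed as a bundle $V$ over $M$. Take a local frame $F=(e_0,\hat e_0,e_1,e_2,\psi_1,\dots,\psi_n)$ of $f$ with values in $SO^+(1,n+3)$, and write
\[
F^{-1}F_z=\begin{pmatrix}A_1&B_1\\-B_1^tI_{1,3}&A_2\end{pmatrix},\qquad I_{1,3}=\hbox{diag}(-1,1,1,1).
\]
Let $X_j$ be the $V_\C$-component of $\psi_{jz}$. It is the $j$-th column of $B_1$, which we regard as a $2\times2$ matrix by \eqref{eq-model}. The space $\I=\Span_\C\{X_1,\dots,X_n\}$ depends neither on $F$ nor on $z$, and its dimension is $\rank B_1$. Differentiating $\langle Z,\psi_j\rangle=0$ for a section $Z$ of $V_\C$, we get
\begin{equation}\label{eq-normal}
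\langle Z_z,\psi_j\rangle=-\langle Z,X_j\rangle,\qquad\hbox{so that}\qquad Z_z\in V_\C\iff Z\perp\I.
\end{equation}

\begin{lemma}\label{lem-criterion}
An immersion $y=[Y]$ with $Y\in V$ is conformal and has $Gr_y=f$ if and only if
\begin{equation}\label{eq-criterion}
Y_{\bar z},\ X_1,\ \dots,\ X_n\in W_+(y).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $y$ is conformal and that $Gr_y$ agrees with $f$ up to an orientation sign $\varepsilon=\pm1$. Scale $Y$ so that $|Y_u|=1$, and use the oriented basis $\bigl(\frac{N+Y}{\sqrt2},\frac{N-Y}{\sqrt2},Y_u,\varepsilon Y_v\bigr)$ of $V$. Then \eqref{eq-units} gives
\begin{equation}\label{eq-orientation}
\Span_\C\{Y,Y_{\bar z}\}=W_\varepsilon(y).
\end{equation}
Since $Y_z,Y_{\bar zz}\in V_\C$, \eqref{eq-normal} shows that $\I$ is orthogonal to this plane, hence contained in it. For $\varepsilon=1$ this is \eqref{eq-criterion}.

Conversely, assume \eqref{eq-criterion}. Then $Y_{\bar z}$ is null and orthogonal to $\I$. So $y$ is conformal, and $Y_{\bar zz}\in V_\C$ by \eqref{eq-normal}. Thus $Gr_y$ agrees with $f$ up to a sign $\varepsilon$, and \eqref{eq-orientation} forces $\varepsilon=1$.
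\end{proof}

The next two facts are well known. They serve only to name the surfaces in Theorem \ref{th-main}.

\begin{lemma}\label{lem-names}
Let $f=Gr_y$ for a Willmore immersion $y$.
\begin{enumerate}
\item $y$ is S-Willmore if and only if $\rank B_1\le1$ everywhere.
\item If $V$ contains a constant lightlike vector $Y_0$, then the stereographic projection of $y$ from $[Y_0]$, defined where $y\ne[Y_0]$, is minimal in $\R^{n+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vector $Y_{zz}-\kappa\in V_\C$ is orthogonal to $Y$ and $Y_z$, so it lies in their span. Hence $D_{\bar z}\kappa$ is the $V_\C^\perp$-component of $Y_{zz\bar z}$, and \eqref{eq-normal} gives
\[
\langle\kappa,\psi_j\rangle=-\langle Y_z,X_j\rangle,\qquad
\langle D_{\bar z}\kappa,\psi_j\rangle=-\langle Y_{z\bar z},X_j\rangle.
\]
The forms $\langle Y_z,\cdot\rangle$ and $\langle Y_{z\bar z},\cdot\rangle$ are coordinates on the plane $\Span_\C\{Y,Y_{\bar z}\}\supset\I$. So $\dim\I=\dim\Span_\C\{\kappa,D_{\bar z}\kappa\}$.

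(2) Take $Y_0$ forward, and fix a lightlike $N_0$ with $\langle N_0,Y_0\rangle=-1$. The projection $x\in\{Y_0,N_0\}^\perp$ is defined by the lift $Y=N_0+x+\frac12|x|^2Y_0$. In the $4$-dimensional space $V$, both $Y_{z\bar z}$ and $Y_0$ are orthogonal to the three independent vectors $Y_0,Y_u,Y_v$. Therefore $Y_{z\bar z}\in\R Y_0$, and $x_{z\bar z}=0$.
\end{proof}

\section{Strongly conformally harmonic maps into $SO^+(1,n+3)/SO^+(1,3)\times SO(n)$}

\subsection{The harmonic map equation}

From now on $f:M\to\G$ is a non-constant harmonic map. In charts it solves $f^k_{z\bar z}+\Gamma^k_{ij}(f)f^i_zf^j_{\bar z}=0$. This system is real analytic and elliptic, whatever the signature of the target. Smooth solutions of such systems are real analytic \cite{Morrey}. So $f$ has real analytic local frames, and $B_1\ne0$ on an open dense set.

In a frame, harmonicity is the equation $B_{1\bar z}+\bar A_1B_1=B_1\bar A_2$; see for instance \cite{DPW}. Let $\bar A_1$ act on $Mat(2,\C)$ as $Z\mapsto aZ+Zb$, and let $\bar\partial$ denote the entrywise $\bar z$-derivative of a matrix. For a section $Z$ of $V_\C$, the $V_\C$-component of $Z_{\bar z}$ is then $\bar\partial Z+aZ+Zb$. With $\bar A_2=(c_{lj})$, harmonicity reads
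\begin{equation}\label{eq-harmonic}
\bar\partial X_j+aX_j=-X_jb+\sum_lc_{lj}X_l,\qquad j=1,\dots,n.
\end{equation}

As in \cite{DW}, $f$ is \emph{strongly conformally harmonic} if $B_1^tI_{1,3}B_1=0$, that is, if $\I$ is isotropic. We say that $f$ is of \emph{type $\pm$} if at every point $\I$ lies in some plane $W_\pm(y)$. By Lemma \ref{lem-algebra} this means $\det Q_\pm\equiv0$. By analyticity it suffices to check it on one non-empty open set. Passing to $\bar M$ replaces $X_j$ by $X_j^*$, and so exchanges the two types.

\begin{lemma}\label{lem-type}
The map $f$ is strongly conformally harmonic if and only if it is of at least one type. Such a map is of both types if and only if the maximal rank of $B_1$ is $1$.
\end{lemma}

\begin{proof}
Either type makes $\I$ isotropic. Conversely, if $\I$ is isotropic, then $\det Q_+\det Q_-=0$ by Lemma \ref{lem-algebra}, so one factor vanishes on an open set. Finally, the isotropic lines are exactly the intersections $W_+(y)\cap W_-(y')$.
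\end{proof}

The zeros of $B_1$ are handled by the following lemma, proved in the Appendix.

\begin{lemma}\label{lem-divide}
Let a vector function $w\not\equiv0$ and a matrix function $C$ be real analytic on a disc about $0\in\C$, with $\bar\partial w=Cw$. Then near $0$ we have $w=z^m\tilde w$, where $m\geq0$, $\tilde w$ is a real analytic solution of the same equation, and $\tilde w(0)\ne0$.
\end{lemma}

\subsection{The representation formula}

\begin{theorem}\label{th-formula}
Let $f:M\to\G$ be a non-constant harmonic map.
\begin{enumerate}
\item If $f$ is of type $+$, then $[\sum_jX_jX_j^*]$ extends to a real analytic conformal map $y_+:M\to S^{n+2}$ satisfying \eqref{eq-criterion}. Either $y_+$ is constant, or it is a Willmore immersion with $Gr_{y_+}=f$ on the open dense set where $\dd y_+\ne0$.
\item If $f=Gr_y$ on some non-empty open set, then $f$ is of type $+$, and $y=y_+$ on that set.
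\end{enumerate}
\end{theorem}

\begin{proof}
(1) Where $B_1\ne0$, the line $[Q_+]$ is the only $y$ with $\I\subset W_+(y)$. So it is independent of the frame and the coordinate, and we may work near an arbitrary point $z=0$ of $M$.

Apply Lemma \ref{lem-divide} to $w=(X_1,\dots,X_n)$. We get $X_j=z^m\tilde X_j$, where the $\tilde X_j$ solve \eqref{eq-harmonic} and one of their columns, say $\xi$, has no zero near $0$. Since $f$ is of type $+$, all their columns are multiples of $\xi$; at $z=0$ this holds by continuity. Put $Y=\xi\xi^*$. Then $y_+=[Y]$ is a real analytic extension of $[Q_+]$, and $\I\subset W_+(y_+)$.

Now write \eqref{eq-harmonic} for the $\tilde X_j$. Every column on the right is a multiple of $\xi$, so
\begin{equation}\label{eq-column}
\bar\partial\xi+a\xi\in\C\xi.
\end{equation}
As $Y$ is real and orthogonal to $\I$, \eqref{eq-normal} gives $Y_{\bar z}\in V_\C$. Therefore
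\begin{equation}\label{eq-leibniz}
Y_{\bar z}=(\bar\partial\xi+a\xi)\,\xi^*+\xi\,\bigl(\bar\partial(\xi^*)+\xi^*b\bigr)\ \in\ W_+(y_+).
\end{equation}
This proves \eqref{eq-criterion}, and in particular $y_+$ is conformal. If $y_+$ is not constant, then $\dd y_+\neq0$ on an open dense set by analyticity. There $Gr_{y_+}=f$ by Lemma \ref{lem-criterion}, and $y_+$ is Willmore by Theorem \ref{th-classical}.

(2) By Lemma \ref{lem-criterion}, $\I\subset W_+(y)$ on the open set. So $f$ is of type $+$, and $y=[Q_+]$ where $B_1\ne0$. The claim follows by continuity.
\end{proof}

If $f$ is of type $-$, we apply the theorem on $\bar M$. This gives a real analytic conformal map
\[
y_-=\Bigl[\sum_jX_j^*X_j\Bigr]:M\to S^{n+2}.
\]
By conjugation, $y_-$ satisfies \eqref{eq-criterion} with $W_-$ in place of $W_+$.

\subsection{The theorem of Dorfmeister and Wang}

We keep the case labels of \cite[Theorem 3.11]{DW}, but allow any connected Riemann surface.

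\begin{theorem}\label{th-main}
Let $f:M\to\G$ be a non-constant strongly conformally harmonic map, and let $r\in\{1,2\}$ be the maximal rank of $B_1$. After replacing $M$ by $\bar M$ if necessary, $f$ is of type $+$. The map $y_+$, and for $r=1$ also $y_-$, is then real analytic and conformal on all of $M$.
\begin{enumerate}[$(a)$]
\item Suppose that $y_+$ is not constant. On the open dense set where $\dd y_+\ne0$, it is the unique Willmore immersion with conformal Gauss map $f$.
\begin{enumerate}[$(1)$]
\item If $r=2$, then $y_+$ is not S-Willmore.
\item If $r=1$, then $y_+$ is S-Willmore and $y_-$ is its unique dual surface. On $\bar M$, the conformal Gauss map of $y_-$ is $f$ wherever $y_-$ is immersed.
\end{enumerate}
\item Suppose that $y_+=[Y_0]$ is constant, so that $f$ contains the constant lightlike vector $Y_0$.
\begin{enumerate}[$(1)$]
\item If $r=2$, then $f$ is not a conformal Gauss map on any non-empty open subset of $M$ or $\bar M$.
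\item If $r=1$, there are two possibilities.
\begin{enumerate}[$(i)$]
\item $y_-$ is not constant. Then it is the unique Willmore map with conformal Gauss map $f$ on an open dense subset of $\bar M$. It is conformally equivalent, on an open dense set, to a minimal surface in $\R^{n+2}$.
\item $y_-$ is constant. Then $f$ is not a conformal Gauss map on any non-empty open subset of $M$ or $\bar M$. It reduces to a conformally harmonic map into $SO(n+2)/SO(2)\times SO(n)$ if $y_-\ne y_+$, and into $SO^+(1,n+1)/SO^+(1,1)\times SO(n)$ if $y_-=y_+$.
\end{enumerate}
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem-type} we may assume that $f$ is of type $+$, and it is then also of type $-$ exactly when $r=1$. Theorem \ref{th-formula}, applied on $M$ and on $\bar M$, gives every assertion on the existence, non-existence and uniqueness of surfaces with conformal Gauss map $f$. Lemma \ref{lem-names} gives the assertions on S-Willmore and minimal surfaces. Two points remain.

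{\it The dual surface in $(a2)$.} If $y_+=y_-=[Y]$ on an open set, then $Y_{\bar z}\in W_+([Y])\cap W_-([Y])=\C Y$ there, and $y_+$ would be constant. Hence $y_-$ is a dual surface. Any dual surface $[\hat Y]$ has $\hat Y,\hat Y_z\in V_\C$, so $\C\hat Y+\I$ is isotropic by \eqref{eq-normal}. By Lemma \ref{lem-algebra}, $[\hat Y]$ is $y_+$ or $y_-$ at each point where $B_1\neq0$. It therefore equals $y_-$ on a dense set, hence everywhere.

{\it The reduction in $(b2ii)$.} We find a constant non-degenerate $2$-plane $E\subset V$. If $y_+\ne y_-$, these two lines span such a plane, and it is Lorentzian. If $y_+=y_-$, then $\I\subset W_+(y_+)\cap W_-(y_+)=\C Y_0$. The bundle $V^\perp\oplus\R Y_0$ is then closed under differentiation, hence constant. So is its orthogonal complement $V\cap Y_0^\perp$, in which we choose a spacelike plane $E$.

In both cases $V=E\oplus V'$, where $V'$ is an oriented $2$-plane in $E^\perp$. In the first case $E^\perp\cong\R^{n+2}$. In the second, $E^\perp\cong\R^{n+2}_1$ and $V'$ is Lorentzian. Such planes form the two symmetric spaces in the statement. They are totally geodesic in $\G$, so $V'$ is conformally harmonic.
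\end{proof}

In \cite{DW} the cases $(a)$ and $(b)$ are expressed in a special frame. The next proposition translates between the two formulations.

\begin{proposition}\label{prop-frame}
Let $f$ be of type $+$, and let $U\subset M$ be a contractible coordinate domain. Any frame on $U$ can be gauged by a map into $SO^+(1,3)$, real analytic if the frame is, so that the columns of $B_1$ take the form
\begin{equation}\label{eq-normalform}
(\sqrt2\beta_j,\,-\sqrt2\beta_j,\,-k_j,\,-ik_j)^t .
\end{equation}
In every such frame $y_+=[e_0-\hat e_0]$. Moreover, writing $A_1=(a_{kl})$, the zeros of $\dd y_+$ are those of $a_{13}+a_{23}$.
\end{proposition}

\begin{proof}
By \eqref{eq-units}, the vectors \eqref{eq-normalform} make up the plane $W_+([E_{11}])$. So $B_1$ has this form if and only if $y_+=[E_{11}]=[e_0-\hat e_0]$.

In the given frame, $y_+=[\xi\xi^*]$ defines a map $[\xi]:U\to\C P^1$. Identify $U$ with the disc or the plane, and lift this map horizontally along rays through the Hopf fibration. We obtain $\xi:U\to S^3$, real analytic if the frame is. The matrix $g\in SU(2)$ with first column $\xi$ satisfies $gE_{11}g^*=\xi\xi^*$, so it is the required gauge.

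Finally, for $Y=e_0-\hat e_0$ we have $Y_z\in W_-(y_+)=\Span_\C\{Y,e_1-ie_2\}$ and $\langle Y_z,e_1\rangle=a_{13}+a_{23}$. Hence $Y_z\equiv(a_{13}+a_{23})(e_1-ie_2)$ modulo $Y$.
\end{proof}

Thus case $(a)$ is $a_{13}+a_{23}\not\equiv0$ and case $(b)$ is $a_{13}+a_{23}\equiv0$. This completes the proof of \cite[Theorem 3.11]{DW}, including the normal form of \cite[Theorem 3.4]{DW}. The global result \cite[Theorem 3.17]{DW} states that a Willmore immersion with conformal Gauss map $f$ on an open set extends uniquely to a Willmore map on $M$ with conformal Gauss map $f$ on an open dense set. It is contained in Theorem \ref{th-formula}, the extension being $y_+$.

\begin{remark}\label{rem-compare}\
\begin{enumerate}
\item To decide whether a non-constant harmonic map is the oriented conformal Gauss map of a Willmore map, compute $Q_+=\sum X_jX_j^*$ in any frame. The answer is yes exactly when $Q_+$, read as a vector of $V\subset\R^{n+4}_1$, is null and its direction is not constant.
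\item The maximal isotropic bundles of \cite{Burstall} are $W_\pm(y_\pm)$. For harmonic maps, the lines \eqref{eq-column} and \eqref{eq-leibniz} take the place of Lemmas 1.2 and 2.2 and of the case distinction in Theorem 2.3 there. For $r=1$, Burstall's image bundle is $W_+(y_+)\cap W_-(y_-)$. It is real exactly where $y_+=y_-$, and these are the points that his hypothesis excludes. They occur on every non-round Willmore sphere in $S^3$. By \cite{Bryant} such a sphere is a compactified minimal surface, so at the ends it passes through its constant dual.
\end{enumerate}
\end{remark}

\section{Appendix: Proof of Lemma \ref{lem-divide}}

Expand $w$ and $C$ as convergent power series in $z$ and $\zeta=\bar z$, and regard $z,\zeta$ as independent complex variables. The equation becomes $\partial_\zeta w=Cw$. Let $z^m$ be the highest power of $z$ dividing $w$. Then $\tilde w=z^{-m}w$ solves the same equation, and $h(\zeta)=\tilde w(0,\zeta)$ is not identically zero. Since $h$ solves the linear ordinary differential equation $h'=C(0,\zeta)h$, uniqueness of solutions gives $h(0)\ne0$. \hfill$\Box$

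\end{document}
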